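\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\ostar}{\Oh^*}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\nec}{\operatorname{nec}}
\newcommand{\cw}{\operatorname{cw}}
\newcommand{\qrw}{\operatorname{rw}_{\Q}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Coct}{\textsc{Connected Odd Cycle Transversal}}
\newcommand{\IS}{\textsc{Independent Set}}

\title{Connectivity Problems Parameterized by Clique-width\\ without a Clique-Expression}
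\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The single-exponential algorithms for problems parameterized by clique-width $k$, such as the $\ostar(12^k)$ algorithm of Bojikian and Kratsch for \Coct, receive a $k$-expression as part of the input. From the graph alone, the standard bound has been $\ostar(2^{\Oh(k\log k)})$ since the work of Oum, S\ae ther and Vatshelle [2014]. We improve it to deterministic time $\ostar(2^{\Oh(k\log\log k)})$ for every locally checkable vertex partitioning problem, with vertex weights and connectivity constraints. More precisely, the running time is $\ostar(2^{\Oh(r\log\log k)})$, where $r\le k$ is the rank-width of the graph over the rationals. The proof bounds the number of neighborhood classes of a low-rank cut using the reverse Minkowski theorem for lattices.

As a function of $r$ and $k$, this running time is optimal unless $\mathsf{FPT}=\mathsf{W[1]}$, even if an expression is supplied. In particular, \IS\ and \Coct\ admit no algorithm with running time $\ostar(2^{o(r\log r)})$, which settles their complexity parameterized by rational rank-width.
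\end{abstract}

\section{Introduction}

Clique-width~\cite{CO00} is the standard measure of tree-like structure in dense graphs. Many NP-hard problems can be solved in time $\ostar(c^k)$ on a graph that is given by a $k$-expression, and much work has gone into the constant $c$. For connectivity problems, Hegerfeld and Kratsch~\cite{HK23} obtained the bases $6$ for \textsc{Connected Vertex Cover} and $5$ for \textsc{Connected Dominating Set}. Bojikian and Kratsch obtained $3$ for \textsc{Steiner Tree}~\cite{BK23} and $12$ for \Coct~\cite{BK24}.

All of these results leave it to someone else to find the expression, and this is a serious assumption. Computing clique-width is NP-hard~\cite{FRRS09}, and it has just been shown to remain so for fixed values of $k$~\cite{Bal26,Apx26}. The classical approximation of Oum and Seymour~\cite{OS06} takes single-exponential time, but returns an expression with exponentially many labels. It turns an $\ostar(c^k)$ algorithm into a double-exponential one. So the bounds above do not tell us how fast these problems can be solved on a graph that merely \emph{has} clique-width $k$.

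Oum, S\ae ther and Vatshelle~\cite{OSV14} found a way to do without expressions. They use \emph{$\Q$-rank-width}, the variant of rank-width in which ranks are taken over the rationals. It is at most the clique-width, and it can be approximated within a constant factor in single-exponential time. They show that a cut of rank $r$ has $2^{\Oh(r\log r)}$ neighborhood classes. Dynamic programming over these classes~\cite{BTV13} then solves all locally checkable vertex partitioning problems in time $\ostar(2^{\Oh(r\log r)})\le\ostar(2^{\Oh(k\log k)})$. Bergougnoux and Kant\'e~\cite{BKa21} extended this to connectivity constraints. To our knowledge, neither bound has been improved, even for \IS, and it was not known whether the logarithm is needed for either parameter.

\subparagraph*{Our results.}
We consider \emph{connected partition problems} (Definition~\ref{def:problem}). They ask for a cheapest partition of the vertices into a fixed number of parts, subject to finite or cofinite degree constraints between the parts, where specified parts must be connected. The four connectivity problems above are of this kind. So are \IS, \textsc{Dominating Set}, \textsc{$q$-Coloring} and all other problems treated in~\cite{OSV14}.

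\begin{theorem}\label{thm:upper}
Every fixed connected partition problem has a deterministic algorithm that, given only the graph $G$ and the costs, runs in time $\ostar(2^{\Oh(r\log\log k)})$, where $r$ is the $\Q$-rank-width and $k$ is the clique-width of $G$. In particular, it runs in time $\ostar(2^{\Oh(k\log\log k)})$.
\end{theorem}

For $r=o(k/\log\log k)$ this is also faster than the $\ostar(c^k)$ algorithms that are given an optimal expression. The algorithm itself uses known tools. What is new is the following bound on the number $\nec_d(A)$ of $d$-neighborhood classes of a vertex set $A$. It replaces the bound $(dr+1)^r$ of~\cite{OSV14}, and it holds for every cut of the graph.

\begin{theorem}\label{thm:cut}
Let $G$ have clique-width at most $k$, and let the cut defined by $A\subseteq V(G)$ have rank at most $r\ge1$ over $\Q$. Then for all $d\ge1$,
\[
\nec_d(A)\le\big(2d\log(2dkr)\big)^{\Oh(r)},
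\]
where the hidden constant is absolute.
\end{theorem}

The proof has two steps. First, an expression, which we need only in the analysis, divides the matrix of the cut into $\Oh(kr^2)\times\Oh(kr^2)$ zones, each having equal rows or equal columns. Second, we view the columns as points of a lattice. If this lattice has a dense sublattice, then the neighborhood counts of a partial solution take few values on it, and we can afford to fix them. If it has none, then the reverse Minkowski theorem of Regev and Stephens-Davidowitz~\cite{RS24} says that there are very few short lattice vectors. A union bound then shows that the remaining columns have many neighbors in most partial solutions, and so do not distinguish them.

The double logarithm is not an artifact of this proof. The Exponential Time Hypothesis and its strong form, on which lower bounds in this area used to rest, have recently been refuted~\cite{ETH26}. We therefore assume only that $\mathsf{FPT}\neq\mathsf{W[1]}$.

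\begin{theorem}\label{theo:lower}
Unless $\mathsf{FPT}=\mathsf{W[1]}$, the following holds for both \IS\ and \Coct.
\begin{enumerate}[(i)]
\item There is no algorithm with running time $\ostar(2^{o(r\log r)})$, even when a linear layout of width at most $r$ over $\Q$ is supplied.
\item For every $\delta>0$, there is no algorithm with running time $\ostar(2^{o(r\log\log r)})$, even when such a layout and a $k$-expression with $k\le r^{1+\delta}$ are supplied.
\end{enumerate}
\end{theorem}

Since $k\le2^{r+1}$, the two parts match Theorem~\ref{thm:upper} when $k$ is exponential and when $k$ is polynomial in $r$, respectively. Part (i) also shows that the $\Q$-rank-width algorithms of~\cite{OSV14,BKa21} are optimal. Bojikian and Kratsch~\cite{BK24} close their paper by asking about tight bounds for connectivity problems under other parameters, and this provides one.

We do not reach time $\ostar(2^{\Oh(k)})$ without an expression, and Theorem~\ref{theo:lower} does not exclude it. Corollary~\ref{cor:badcut} shows that it cannot be obtained from a better bound for arbitrary cuts of rank $\Oh(k)$.

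\subparagraph*{Further related work.}
A fixed-parameter $2$-approximation for clique-width has just appeared~\cite{Apx26}. Computing an expression first adds the running time of the approximation to that of the algorithm. We do not know of a constant-factor approximation that runs in time $\ostar(2^{\Oh(k\log\log k)})$, and we do not use one.

Our dynamic program combines the neighbor equivalence of Bui-Xuan, Telle and Vatshelle~\cite{BTV13} with Cut\&Count~\cite{CNP22} and the rank-based approach~\cite{BCKN15}. This combination is due to Bergougnoux and Kant\'e~\cite{BKa21}. We include a short proof to have the exact statement that we need.

Zones with equal rows or equal columns are the non-mixed zones from the theory of twin-width~\cite{BKTW22}. The alternative between a dense substructure and few short vectors has a counterpart in code sparsification~\cite{KPS24}. Our way of passing to a well-behaved subfamily is in the spirit of the container method~\cite{KW82} and of correlation rounding~\cite{RT12}.

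For rank-width over $\mathbb{F}_2$, Bergougnoux, Korhonen and Nederlof~\cite{BKN23} proved lower bounds with a quadratic exponent; see also~\cite{LM26}. Like theirs, our reduction copies an assignment from layer to layer and checks one clause per layer. The gadget that does the copying is new. Molter~\cite{Mol26} derives running-time lower bounds for width parameters from $\mathsf{FPT}\neq\mathsf{W[1]}$ through a CNF encoding of \textsc{Clique}, and we take the same route.

\subparagraph*{Structure of this work.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:division} divides a cut into zones. Section~\ref{sec:algo} gives the algorithm, and Section~\ref{sec:count} proves Theorems~\ref{thm:cut} and~\ref{thm:upper}. Section~\ref{sec:lb} contains the lower bounds, and Section~\ref{sec:conclusion} lists open problems.

\section{Preliminaries}\label{sec:prelim}

\subparagraph*{Graphs, expressions and layouts.}
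We write $[q]=\{1,\dots,q\}$. Graphs are simple and undirected. A \emph{$k$-expression} builds a graph with vertex labels from $[k]$ by four operations: creating a labeled vertex, disjoint union, changing all labels $i$ to $j$, and adding all edges between two distinct labels. The \emph{clique-width} $\cw(G)$ is the least $k$ for which $G$ has a $k$-expression.

A \emph{layout} of $G=(V,E)$ is a rooted binary tree with leaf set $V$. We identify each node with the set of leaves below it. The unions of a $k$-expression form a layout with the following property, because vertices with equal labels are treated alike from then on:
\begin{equation}\label{eq:classes}
|\{N(v)\setminus X : v\in X\}|\le k\qquad\text{for every node }X.
\end{equation}

For $A\subseteq V$, let $M_A$ be the $0/1$ adjacency matrix with rows $A$ and columns $V\setminus A$. All ranks are over $\Q$. The \emph{width} of a layout is the maximum of $\rk M_A$ over its nodes $A$, and the \emph{$\Q$-rank-width} $\qrw(G)$ is the minimum width of a layout. A \emph{linear layout} is an ordering of $V$, and its width is the maximum of $\rk M_A$ over its prefixes $A$.

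\begin{theorem}[\cite{OS06,OSV14}]\label{thm:osv}
Every graph satisfies $\qrw(G)\le\cw(G)\le2^{\qrw(G)+1}-1$. Given $G$ and $r$, in time $\ostar(8^r)$ one can find a layout of width at most $3r+1$ or conclude that $\qrw(G)>r$.
\end{theorem}

\begin{definition}\label{def:problem}
A \emph{connected partition problem} is specified by integers $q,d\ge1$, sets $D_{i,j}\subseteq\{0,\dots,d\}$ for $i,j\in[q]$, and a set $I\subseteq[q]$. Its input is a graph $G=(V,E)$ with costs $c\colon V\times[q]\to\Z\cup\{\infty\}$. A \emph{solution} is a map $\alpha\colon V\to[q]$ such that
\begin{enumerate}[(S1)]
\item $\min\{d,|N(v)\cap\alpha^{-1}(j)|\}\in D_{\alpha(v),j}$ for all $v\in V$ and $j\in[q]$, and
\item $\alpha^{-1}(i)$ is nonempty and induces a connected graph for all $i\in I$.
\end{enumerate}
The task is to find a solution that minimizes $\sum_v c(v,\alpha(v))$.
\end{definition}

For \Coct\ we take $q=3$, $d=1$, $I=\{1\}$ and $D_{2,2}=D_{3,3}=\{0\}$, impose no other degree constraint, and charge one for each vertex of part $1$. The empty transversal is tested separately. Infinite costs express the terminals of (node-weighted) \textsc{Steiner Tree}. The case $I=\emptyset$ gives the locally checkable vertex partitioning problems of~\cite{BTV13}.

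\subparagraph*{Profiles.}
Let $M$ be a $0/1$ matrix and $S$ a set of rows. For a column $b$, put $Z_S(b)=\sum_{a\in S}M[a,b]$. This is a linear function of the column. The \emph{$d$-profile} of $S$ is the vector $(\min\{d,Z_S(b)\})_b$. We write $\nec_d(M)$ for the number of distinct $d$-profiles, and $\nec_d(A)=\nec_d(M_A)$.

\begin{lemma}[\cite{OSV14}]\label{lem:small}
If $\rk M\le r$, then every $d$-profile is the profile of a set of at most $dr$ rows.
\end{lemma}

\begin{proof}
Given $S$, let $S_i$ be a basis of the rows in $S\setminus(S_1\cup\dots\cup S_{i-1})$ for $i=1,\dots,d$. A column with a one in $S\setminus(S_1\cup\dots\cup S_d)$ has a one in every $S_i$. Hence $S_1\cup\dots\cup S_d$ has the same profile as $S$.
\end{proof}

\subparagraph*{Lattices.}
A \emph{lattice} $\Gamma$ is a discrete subgroup of a Euclidean space. Its determinant $\det\Gamma$ is the volume of a fundamental domain within its span, and the zero lattice has determinant one. The \emph{dual} $\Gamma^*$ consists of the vectors in the span of $\Gamma$ that have integer inner products with all of $\Gamma$. We use two standard facts. A lattice has only finitely many sublattices with determinant below a given bound. If $\Delta$ is a primitive sublattice of $\Gamma^*$, meaning the intersection of $\Gamma^*$ with a subspace, then $\Gamma\cap\Delta^\perp$ has rank $\rk\Gamma-\rk\Delta$ and determinant $\det\Gamma\cdot\det\Delta$.

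We call $\Gamma$ \emph{$\theta$-sparse} if every sublattice $\Gamma'$ satisfies $\det\Gamma'\ge\theta^{\rk\Gamma'}$. Note that all nonzero vectors of such a lattice have norm at least $\theta$.

\begin{theorem}[Reverse Minkowski theorem~\cite{RS24}]
Let $\Gamma$ be a $1$-sparse lattice of rank at most $r$, and let $t=10(\log r+2)$. Then $\sum_{v\in\Gamma}\exp(-\pi t^2\|v\|^2)\le3/2$.
\end{theorem}

By scaling, a $\theta$-sparse lattice $\Gamma$ of rank at most $r$ satisfies, for all $\rho\ge0$,
\begin{equation}\label{eq:rm}
|\{v\in\Gamma:\|v\|\le\rho\}|\le\tfrac32\exp\big(\pi t^2\rho^2/\theta^2\big).
\end{equation}

\subparagraph*{Conventions.}
The notation $\ostar$ hides factors polynomial in the input size, and $\log$ has base two. In running times we assume $r\ge1$ and $k\ge4$. As usual in lower bounds, $o(f)$ stands for $f/\gamma$ with $\gamma$ computable, nondecreasing and unbounded.

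\section{Divisions of cuts}\label{sec:division}

A cut of rank $r$ can have $2^r$ distinct rows, even when the clique-width is $\Oh(r)$. We show that its matrix nevertheless consists of few simple pieces.

\begin{definition}
An \emph{$N$-division} of a matrix is a partition of its rows into at most $N$ nonempty parts, together with such a partition of its columns. A \emph{zone} is the submatrix formed by one row part and one column part. The division is \emph{simple} if in every zone all rows are equal or all columns are equal.
\end{definition}

\begin{lemma}\label{lem:division}
If $\cw(G)\le k$ and $\rk M_A\le r$ with $r\ge1$, then $M_A$ has a simple $4kr^2$-division.
\end{lemma}

\begin{proof}
Let $B=V\setminus A$. We identify each $b\in B$ with its column, and fix a basis $B_0\subseteq B$ of the column space. Take a layout that satisfies~\eqref{eq:classes}. For a node $X$, let $U(X)$ be the span of $B\setminus X$. This space can only grow as we move down the layout.

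Call an inner node $Y$ \emph{critical} if $U(X)\neq U(Y)$ for both children $X$ of $Y$. For a critical node, $U(Y)$ is not the whole column space, so $Y$ contains a vertex of $B_0$. On the path from the root to a fixed vertex of $B_0$, the dimension of $U$ increases after every critical node. Hence there are at most $r^2$ critical nodes.

Mark the root, the children of critical nodes, and the leaves in $B_0$. This marks at most $2r^2+r+1\le4r^2$ nodes. For $v\in V$, let $X_v$ be the lowest marked node that contains $v$. We claim that
\begin{equation}\label{eq:span}
b\in U(X_b)\qquad\text{for all }b\in B\setminus B_0.
\end{equation}
Since $b\in U(\{b\})$, there is a highest node $X$ with $b\in X$ and $b\in U(X)$. Suppose that $X$ has a parent $Y$ and a sibling $X'$. Then $b$ lies in $U(X)$ and in $U(X')$, but not in $U(Y)$, so $Y$ is critical. Thus $X$ is marked whether or not it is the root. It follows that $X_b\subseteq X$, which gives~\eqref{eq:span}.

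Put two vertices $u,v$ from the same side of the cut into the same part if $X_u=X_v$ and they have the same neighbors outside this node. By~\eqref{eq:classes}, each side has at most $4kr^2$ parts. Consider a row part with node $X$ and a column part with node $Y$.

If $X\cap Y=\emptyset$ or $X\subsetneq Y$, then the column part lies outside $X$, so the rows of the zone are equal. If $Y\subsetneq X$, then by symmetry the columns of the zone are equal. Finally, let $X=Y$. This node contains a row, so it is not a leaf in $B_0$. By~\eqref{eq:span}, every column of the part is then a linear combination of columns outside $X$. Any two rows of the row part agree on the columns outside $X$, and hence on the zone.
\end{proof}

\section{The Algorithm}\label{sec:algo}

Fix a connected partition problem. In this section we solve it in time polynomial in the number of profiles.

\begin{lemma}[following~\cite{BTV13,BKa21}]\label{lem:dp}
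Suppose that we are given a layout of $G$, and let $\nu$ be the maximum of $\nec_d(A)$ and $\nec_d(V\setminus A)$ over its nodes $A$. Then the problem can be solved deterministically in time $\ostar(\nu^{\Oh(1)})$.
\end{lemma}

We try all choices of distinct vertices $s_i$ for $i\in I$. For each choice we consider only maps that send $s_i$ to $i$ whenever $s_i$ is in their domain.

\subsection{Indices of the algorithm}

Let $A$ be a node and $B=V\setminus A$. A \emph{split} of a set $S$ for $i\in I$ is an ordered partition $(X,X')$ of $S$ into possibly empty sets, with no edge between $X$ and $X'$ and with $s_i\notin X'$. If $s_i\in S$ and $G[S]$ has $h$ components, then $S$ has $2^{h-1}$ splits. This number is odd exactly when $G[S]$ is connected.

An \emph{index} at $A$ is a triple $(P,P',U)$. Here $P$ is a $q$-tuple of $d$-profiles of $M_A$, and $P'$ is a $q$-tuple of $d$-profiles of $M_B$. The entry $U$ specifies, for each $i\in I$, a pair $(U_i,U_i')$ of $1$-profiles of $M_A$, which we regard as subsets of $B$. There are at most $\nu^{4q}$ indices.

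For $\alpha\colon A\to[q]$, we define a vector $f(\alpha)$ over $\mathbb{F}_2$ as follows. Its entry at $(P,P',U)$ is zero unless both of these conditions hold:
\begin{itemize}
\item $P$ is the tuple of profiles of $\alpha^{-1}(1),\dots,\alpha^{-1}(q)$;
\item every $v\in A$ satisfies (S1) when its numbers of neighbors in $B$ are read from $P'$.
\end{itemize}
In that case the entry is the product, over $i\in I$, of the number of splits $(X,X')$ of $\alpha^{-1}(i)$ with $N(X)\cap B=U_i$ and $N(X')\cap B=U_i'$.

For $\beta\colon B\to[q]$, we define $g(\beta)$ by the same two conditions with the roles of $(A,P)$ and $(B,P')$ exchanged. When they hold, the entry is the product, over $i\in I$, of the number of splits $(Y,Y')$ of $\beta^{-1}(i)$ with $Y\cap U_i'=Y'\cap U_i=\emptyset$.

In the inner product of $f(\alpha)$ and $g(\beta)$, only the true profiles $P$ and $P'$ contribute, and only if $\alpha\cup\beta$ satisfies (S1). The sum over $U$ then gives the product of the numbers of splits of $\alpha^{-1}(i)\cup\beta^{-1}(i)$. Hence
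\begin{equation}\label{eq:factor}
\ip{f(\alpha)}{g(\beta)}=1\quad\Longleftrightarrow\quad\alpha\cup\beta\text{ is a solution}.
\end{equation}

\subsection{Description of the algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:dp}]
We compute a family $\mathcal{F}_A$ of maps $A\to[q]$ for every node $A$, from the leaves upward. At a leaf, the \emph{candidates} are all maps. At a node with children $A_1$ and $A_2$, they are all unions of a map in $\mathcal{F}_{A_1}$ and a map in $\mathcal{F}_{A_2}$. We scan the candidates in order of nondecreasing cost, and keep $\alpha$ if $f(\alpha)$ is not in the span of the vectors kept so far. Thus $|\mathcal{F}_A|\le\nu^{4q}$.

We claim that whenever $\alpha\cup\beta$ is a solution with $\alpha$ defined on $A$, some $\alpha'\in\mathcal{F}_A$ of no greater cost also forms a solution with $\beta$. At an inner node, apply the claim to $A_1$ and then to $A_2$. This allows us to assume that $\alpha$ is a candidate. Then $f(\alpha)$ is a sum of vectors of kept maps of no greater cost. By~\eqref{eq:factor}, one of them has inner product one with $g(\beta)$, which proves the claim. So if a solution exists, then $\mathcal{F}_V$ contains an optimal one, and we find it by inspection.

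It remains to bound the time. The profiles of a matrix can be listed by adding one row at a time and discarding duplicates. The numbers of splits in $f(\alpha)$ are obtained by adding one component of $G[\alpha^{-1}(i)]$ at a time to a table indexed by pairs of $1$-profiles. These steps and the Gaussian elimination take time $\ostar(\nu^{\Oh(q)})$. The vectors $g(\beta)$ are never computed.
\end{proof}

\section{Counting profiles}\label{sec:count}

Throughout this section, $d\ge1$, $N\ge2$ and $1\le r\le N$ are integers. We put
\[
\ell=\max\{\ell_0,\ d\ln(2dN)\},
\]
where $\ell_0$ is a sufficiently large absolute constant. We will use that $d\le\ell$, that $2dN\le e^\ell$, and that the number $t$ in~\eqref{eq:rm} is at most $20\ell$.

\subsection{Passing to a regular subfamily}

The next lemma is the core of the proof. In any family of small multisets, it finds a large subfamily on which certain $0/1$ functionals either move in lockstep or are large and nearly constant.

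\begin{lemma}\label{lem:regular}
Let $W\subseteq\R^N$ be a subspace of dimension at most $r$ that is spanned by integer vectors. Let $\mathcal{B}_1,\dots,\mathcal{B}_N\subseteq\{0,1\}^N$ be sets, each contained in a translate of $W$. Let $(x_p)_{p\in P}$ be a finite nonempty family of vectors in $\N^N$, each with coordinate sum at most $dr$.

Then there are a set $P^*\subseteq P$ with $|P^*|\ge\ell^{-6r}|P|$, and a partition of each $\mathcal{B}_j$ into \emph{light} and \emph{heavy} vectors, such that for all $p,p'\in P^*$:
\begin{enumerate}[(a)]
\item if $b,b'$ are light in the same $\mathcal{B}_j$, then $\ip{x_p}{b-b'}=\ip{x_{p'}}{b-b'}$;
\item if $b$ is heavy, then $\ip{x_p}{b}\ge d$ and $\ip{x_{p'}}{b}\le4\ip{x_p}{b}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We proceed in four steps.

\smallskip\noindent\emph{Step 1: an extremal choice.}
For $w\in\R_{\ge0}^N$ and $x\in\N^N$, let
\[
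\Phi_w(x)=\prod_{i=1}^N e^{-w_i}\frac{w_i^{x_i}}{x_i!}\ \le 1,
\]
with $0^0=1$. This is the probability of $x$ under independent Poisson variables with means $w_i$. For nonempty $R\subseteq P$, let $L(R)$ be the space of all $v\in W$ for which $\ip{x_p}{v}$ is the same for every $p\in R$. Choose $R$ and $w$ to maximize the \emph{score}
\[
\ell^{-5\dim(W/L(R))}\sum_{p\in R}\Phi_w(x_p)^{1/\ell}.
\]
The maximum exists, since lowering a coordinate $w_i>dr$ to $dr$ does not decrease any $\Phi_w(x_p)$. We may assume that $\Phi_w(x_p)>0$ for all $p\in R$, since deleting the other indices does not decrease the score. Write $L=L(R)$.

If all $w_i$ were $1/N$, we would have $\Phi_w(x_p)\ge e^{-1}(Ndr)^{-dr}\ge e^{-3r\ell}$ for every $p\in P$. Comparing with this choice and $R=P$ gives
\begin{equation}\label{eq:mass}
\sum_{p\in R}\Phi_w(x_p)^{1/\ell}\ge\ell^{-5r}e^{-3r}|P|.
\end{equation}
Draw $p\in R$ with probability proportional to $\Phi_w(x_p)^{1/\ell}$, and let $x=x_p$. Each term in~\eqref{eq:mass} is at most one. Hence any event of probability at least $1/2$ contains at least $\frac12\ell^{-5r}e^{-3r}|P|\ge\ell^{-6r}|P|$ indices. We will take $P^*$ to be such an event.

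\smallskip\noindent\emph{Step 2: concentration.}
For $\varphi\in\R^N$, replacing each $w_i$ by $w_ie^{\varphi_i}$ cannot increase the score. This says that
\begin{equation}\label{eq:tilt}
\E\exp\Big(\frac1\ell\Big(\ip{x}{\varphi}-\sum_iw_i(e^{\varphi_i}-1)\Big)\Big)\le1.
\end{equation}
Let $Q(v)=\sum_iw_iv_i^2$. For $\varphi=\tau v$, the left side of~\eqref{eq:tilt} is a smooth function of $\tau$ with a maximum at $\tau=0$. Its second derivative there is $\ell^{-2}\,\E\ip{x-w}{v}^2-\ell^{-1}Q(v)$. Therefore
\begin{equation}\label{eq:var}
\operatorname{Var}\ip{x}{v}\le\ell\,Q(v)\qquad\text{for all }v\in\R^N.
\end{equation}
Now let $b\in\{0,1\}^N$ and $m=Q(b)=\ip{w}{b}$. Apply Markov's inequality to~\eqref{eq:tilt} with $\varphi=-b$ and with $\varphi=b$. Since both $1/2-1/e$ and $3-e$ exceed $1/8$, we obtain
\begin{equation}\label{eq:tail}
\Pr\big[\ip{x}{b}\notin[m/2,\,2m]\big]\le2e^{-m/(8\ell)}.
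\end{equation}

\smallskip\noindent\emph{Step 3: the quotient lattice is sparse.}
If $v\in W$ has $Q(v)=0$, then $v$ vanishes on the support of $w$. This support contains the support of every $x_p$ with $p\in R$, so $v\in L$. Hence
\[
\|v+L\|^2=\min_{u\in L}Q(v+u)
\]
defines a Euclidean norm on $W/L$. Both $W$ and $L$ are rational subspaces, so the image $\Lambda$ of $W\cap\Z^N$ in $W/L$ is a lattice. We claim that $\Lambda$ is $\ell^3$-sparse.

Suppose not. Choose a sublattice $\Gamma$ that minimizes $\det\Gamma/\ell^{3\rk\Gamma}$. The minimum is less than one, so $h=\rk\Gamma\ge1$. For a primitive sublattice $\Delta\subseteq\Gamma^*$, comparing $\Gamma$ with $\Gamma\cap\Delta^\perp$ gives $\det\Delta\ge\ell^{-3\rk\Delta}$. Every sublattice of $\Gamma^*$ lies in a primitive one of the same rank and no larger determinant. Thus $\Gamma^*$ is $\ell^{-3}$-sparse.

Fix $p_0\in R$. The map $v+L\mapsto\ip{x-x_{p_0}}{v}$ is well defined on $W/L$ and takes integer values on $\Lambda$. Its restriction to the span of $\Gamma$ is therefore given by a random point $\bar x\in\Gamma^*$. Take an orthonormal basis of this span, and lift its elements to vectors $v\in W$ with $Q(v)=1$. Applying~\eqref{eq:var} to these vectors gives $\E\|\bar x-\E\bar x\|^2\le h\ell$. So with probability at least $1/2$, the point $\bar x$ lies in a fixed ball of radius $\rho=\sqrt{2h\ell}$.

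Cover this ball by at most $(1+2\rho/\rho')^h$ balls of radius $\rho'=\sqrt h/(2t\ell^3)$. Two points in one small ball differ by a vector of norm at most $2\rho'$. By~\eqref{eq:rm}, each small ball therefore contains at most $\frac32e^{\pi h}$ points of $\Gamma^*$. Since $2\rho/\rho'=\Oh(\ell^{4.5})$, the large ball contains fewer than $\frac12\ell^{5h}$ such points.

It follows that $\bar x$ takes some value with probability greater than $\ell^{-5h}$. Let $R'\subseteq R$ be the set of indices with this value. Then $\dim L(R')\ge\dim L+h$, so $(R',w)$ has a larger score than $(R,w)$. This contradiction proves the claim.

\smallskip\noindent\emph{Step 4: a union bound.}
Split each $\mathcal{B}_j$ into classes modulo $L$. For $b,b'$ in one class, $\ip{x_p}{b-b'}$ does not depend on $p\in R$. So each class has a \emph{leader} $b_*$ that minimizes $\ip{x_p}{b}$ over the class for all $p\in R$ at once. The \emph{weight} of the class is $m=Q(b_*)$.

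Consider two distinct classes of $\mathcal{B}_j$ with leaders $b_*,b_*'$ and weights $m,m'$. Then $b_*-b_*'+L$ is a nonzero vector of $\Lambda$. As the leaders are $0/1$ vectors, its squared norm is at most $Q(b_*-b_*')\le m+m'$. This has two consequences.

First, at most one class of $\mathcal{B}_j$ has weight less than $\ell^6/2$. We call its members light, and all other members of $\mathcal{B}_j$ heavy. Then (a) holds on all of $R$.

Second, by~\eqref{eq:rm}, the number of classes of $\mathcal{B}_j$ with weight at most $y$ is at most
\[
\tfrac32\exp(2\pi t^2y/\ell^6)\le\tfrac32e^{y/(16\ell)}.
\]
Let $P^*$ be the event that $\ip{x}{b_*}\in[m/2,2m]$ for every heavy class of every $\mathcal{B}_j$. Group the classes by the integer part $y$ of their weight. By~\eqref{eq:tail}, the event fails with probability at most
\[
N\sum_{y\ge\lfloor\ell^6/2\rfloor}\tfrac32e^{(y+1)/(16\ell)}\cdot2e^{-y/(8\ell)}=\Oh\big(e^{\ell}\,\ell\,e^{-\ell^5/32}\big)\le\tfrac12 .
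\]
So $P^*$ has the required size. Finally, let $b$ be heavy, with leader $b_*$ and weight $m$. The number $z=\ip{x_p}{b-b_*}$ is nonnegative and does not depend on $p\in R$. For all $p\in P^*$ we have $m/2+z\le\ip{x_p}{b}\le2m+z$. Since $m/2\ge\ell^6/4\ge d$, this gives (b).
\end{proof}

\subsection{Matrices with few columns}

We use Lemma~\ref{lem:regular} twice. The first time, its coordinates are the columns of the matrix.

\begin{lemma}\label{lem:fewcolumns}
A $0/1$ matrix $M$ with at most $N$ columns and rank at most $r$ has $\nec_d(M)\le\ell^{10r}$.
\end{lemma}

\begin{proof}
By adding zero columns, we may assume that there are exactly $N$ columns. Let $P$ be the set of $d$-profiles. For $p\in P$, choose a set $S_p$ of rows with profile $p$, and write $Z_p=Z_{S_p}$. Call a column $b$ \emph{unsaturated} for $p$ if $Z_p(b)<d$. Let $T_p$ be a set of unsaturated columns that is a basis of their span, and let $x_p\in\{0,1\}^N$ be its indicator vector.

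Apply Lemma~\ref{lem:regular} with $W$ the row space of $M$. Let $\mathcal{B}_1$ consist of the rows and the zero vector, and let the other sets $\mathcal{B}_j$ be empty. By (b), the zero vector is light. So (a) and (b) together give $\ip{x_{p'}}{a}\le4\ip{x_p}{a}$ for every row $a$ and all $p,p'\in P^*$. Summing over $a\in S_p$ yields
\begin{equation}\label{eq:cross}
\sum_{b\in T_{p'}}Z_p(b)\le4\sum_{b\in T_p}Z_p(b)\le4dr.
\end{equation}

Start with the zero space $K$. As long as some $p'\in P^*$ is such that adding $T_{p'}$ raises $\dim K$ by more than $r/\ell$, add it. This happens at most $\ell$ times. Let $T$ be a basis of the final space $K$ chosen among the added columns. By~\eqref{eq:cross}, $\sum_{b\in T}Z_p(b)\le4dr\ell$ for all $p\in P^*$. As $|T|\le r$, the restriction of $Z_p$ to $T$ has at most
\[
\binom{4dr\ell+r}{r}\le\big(e(4d\ell+1)\big)^r\le\ell^{3r}
\]
possible values.

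For each $p\in P^*$, there is a set $T_p'\subseteq T_p$ of at most $r/\ell$ columns such that $T\cup T_p'$ spans all unsaturated columns of $p$. The set $T_p'$ and the values of $Z_p$ on it can be chosen in at most $(dN+1)^{r/\ell}\le e^r$ ways. These data and $Z_p|_T$ determine $p$. Indeed, $Z_p$ is known on the span of $T\cup T_p'$ by linearity, and $p$ has the entry $d$ at every column outside this span. Hence $|P^*|\le\ell^{4r}$, and $|P|\le\ell^{6r}|P^*|\le\ell^{10r}$.
\end{proof}

\subsection{Matrices with a simple division}

The second time, the coordinates are the row parts of a division.

\begin{lemma}\label{lem:simple}
A $0/1$ matrix $M$ of rank at most $r$ with a simple $N$-division has $\nec_d(M)\le\ell^{16r}$.
\end{lemma}

\begin{proof}
Let $A_1,A_2,\dots$ be the row parts and $B_1,B_2,\dots$ the column parts. For $b\in B_j$, define $\hat b\in\{0,1\}^N$ as follows. If the zone $A_i\times B_j$ exists and has equal rows, then $\hat b_i$ is the common entry of $b$ in these rows. Otherwise $\hat b_i=0$. Every zone without equal rows has equal columns, and so
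\begin{equation}\label{eq:hat}
M[a,b]-M[a,b']=\hat b_i-\hat b'_i\qquad\text{for all }a\in A_i\text{ and }b,b'\in B_j.
\end{equation}
Let $\mathcal{B}_j=\{\hat b:b\in B_j\}$, and let $W$ be spanned by the differences within the sets $\mathcal{B}_j$. By~\eqref{eq:hat}, repeating the $i$th coordinate $|A_i|$ times maps $W$ injectively into the column space of $M$. Thus $\dim W\le r$.

Let $P$ be the set of $d$-profiles. By Lemma~\ref{lem:small}, each $p\in P$ is the profile of a set $S_p$ of at most $dr$ rows. Let $x_p$ have the coordinates $|S_p\cap A_i|$, and write $Z_p=Z_{S_p}$. For $b,b'\in B_j$ we have
\[
Z_p(b)\ge\ip{x_p}{\hat b}\qquad\text{and}\qquad Z_p(b)-Z_p(b')=\ip{x_p}{\hat b-\hat b'}.
\]
Apply Lemma~\ref{lem:regular}, and call $b\in B_j$ light or heavy according to $\hat b\in\mathcal{B}_j$. By (b), all profiles in $P^*$ have the entry $d$ at every heavy column.

By (a), each part $B_j$ that has light columns has a light column $b_j$ with the following property. For every light $b\in B_j$, the difference $Z_p(b)-Z_p(b_j)$ is nonnegative and does not depend on $p\in P^*$. The entry of $p$ at $b_j$ therefore determines its entries on all of $B_j$.

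So the profiles in $P^*$ have distinct restrictions to the at most $N$ columns $b_j$. These restrictions are profiles of a submatrix, and Lemma~\ref{lem:fewcolumns} gives $|P^*|\le\ell^{10r}$. Hence $|P|\le\ell^{16r}$.
\end{proof}

\subsection{Running time of the algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:cut}]
Apply Lemmas~\ref{lem:division} and~\ref{lem:simple} with $N=4kr^2$. Then $\ell=\Oh(d\log(2dkr))$ and $\nec_d(A)\le\ell^{16r}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Run the algorithm of Theorem~\ref{thm:osv} with the values $1,2,\dots$ until it returns a layout. This takes time $\ostar(8^r)$, and the layout has width at most $3r+1\le3k+1$. For every node $A$, Theorem~\ref{thm:cut} applies to both $A$ and $V\setminus A$. As $d$ is fixed, it gives $\nu\le(\log k)^{\Oh(r)}$. Now use Lemma~\ref{lem:dp}. The algorithm needs neither an expression nor the value of $k$.
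\end{proof}

\section{Lower bound}\label{sec:lb}

We reduce from CNF satisfiability with unrestricted clause length. The following fact is known; see~\cite{CHKX06,Mol26}.

\begin{lemma}\label{lem:cnf}
If satisfiability of CNF formulas with $s$ variables can be decided in time $\ostar(2^{o(s)})$, then $\mathsf{FPT}=\mathsf{W[1]}$.
\end{lemma}

\begin{proof}
To look for a clique of size $p\ge2$ in an $n$-vertex graph, use $p$ groups of $\lceil\log n\rceil$ variables. For any two groups and any two bit strings that do not name adjacent vertices, add a clause that forbids this pair. There are $\Oh(p^2n^2)$ clauses. An algorithm with running time $\ostar(2^{s/\gamma(s)})$ takes polynomial time on this formula if $\gamma(\lceil\log n\rceil)\ge p$. Otherwise $n$ is bounded by a computable function of $p$.
\end{proof}

\subsection{Construction of the graph}

\subparagraph*{Order gadget.}
Let $J\ge5$ be odd, and let $\Omega=\{0,\dots,J-1\}$. The \emph{order gadget} is a bipartite graph that carries $J$ linear orders of $\Omega$ from one side to the other. It has two kinds of vertices.
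\begin{itemize}
\item A \emph{set vertex} is a pair $(c,X)$ with $c\in[J]$ and $\emptyset\neq X\subsetneq\Omega$. It asserts that $X$ is a prefix of the $c$th order. The set vertices with the same $c$ and the same size $h=|X|$ form the \emph{group} $(c,h)$.
\item A \emph{sign vertex} is a triple $(i,j,\sigma)$ with $i<j$ in $\Omega$ and $\sigma\in\{-1,1\}^J$. For every $c$, it asserts that $i$ precedes $j$ in the $c$th order if $\sigma_c=1$, and that $j$ precedes $i$ if $\sigma_c=-1$. The sign vertices with the same $i$ and $j$ form a \emph{group}.
\end{itemize}
Two vertices are adjacent when their assertions conflict. That is, $(c,X)$ and $(i,j,\sigma)$ are adjacent if and only if $\sigma_c\cdot(\mathbf{1}_X(j)-\mathbf{1}_X(i))=1$. Each tuple of $J$ linear orders \emph{induces} one vertex in every group, namely the one whose assertion is true.

\begin{lemma}\label{lem:gadget}
The biadjacency matrix of the order gadget has rank at most $2J^2$. A set with one vertex from each group is independent if and only if it is induced by a tuple of linear orders.
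\end{lemma}

\begin{proof}
With $\xi=\mathbf{1}_X(j)-\mathbf{1}_X(i)$, the matrix entry is $(|\xi|+\sigma_c\xi)/2$. The term $|\xi|$ depends on the sign vertex only through $(i,j)$, so it contributes rank at most $\binom J2$. For a fixed sign vertex, the term $\sigma_c\xi$ is a linear function of the vector $e_c\otimes\mathbf{1}_X\in\R^{J^2}$. So it contributes rank at most $J^2$.

An induced set is clearly independent. Conversely, consider an independent set with one vertex from each group, and fix $c$. Suppose that it contains $(c,X)$ and $(c,X')$ with $i\in X\setminus X'$ and $j\in X'\setminus X$. Then every sign vertex for the pair $\{i,j\}$ is adjacent to one of the two, a contradiction. So the sets chosen for $c$ form a maximal chain, and they are the prefixes of a linear order. Every pair in $\Omega$ is separated by one of these sets, which forces the $c$th sign of that pair.
\end{proof}

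The matrix with the entries $|\xi|$ is what makes the gadget $0/1$-valued, and its rank is paid only once for all $J$ orders. This is how a cut of rank $\Oh(J^2)$ can carry $\Theta(J^2\log J)$ bits.

\begin{corollary}\label{cor:badcut}
There are $0/1$ matrices of rank at most $r$ with $2^{\Omega(r\log r)}$ distinct $1$-profiles. For all large $k$, there is a graph of clique-width at most $k$ with a cut of rank at most $k$ that has $2^{\Omega(k\log\log k)}$ distinct $1$-profiles.
\end{corollary}

\begin{proof}
Take the sign vertices as rows. For the sign vertices induced by a tuple of orders, the non-neighbors among the set vertices are exactly the prefixes of these orders. So there are at least $(J!)^J$ profiles, which proves the first statement.

For the second, let $J=\frac12\log k+\Oh(1)$, and take $\lfloor k/(2J^2)\rfloor$ disjoint gadgets. Each has at most $k$ vertices, so their union has clique-width at most $k$. The ranks add, and the numbers of profiles multiply.
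\end{proof}

\subparagraph*{Encoding variables.}
We call the group $(c,h)$ a \emph{carrier} if $h\in\{2,4,\dots,2\lfloor J/4\rfloor\}$. The \emph{value} of a set vertex $(c,X)$ is $\sum_{z\in X}z\bmod J$.

\begin{lemma}\label{lem:values}
For any prescribed values of the carriers, some tuple of orders induces vertices with these values.
\end{lemma}

\begin{proof}
We build each order by appending two elements at a time. As $J$ is odd, every residue modulo $J$ is the sum of $(J-1)/2$ disjoint pairs of distinct elements. Before each of the $\lfloor J/4\rfloor$ steps, fewer than $(J-1)/2$ elements have been used. So an unused pair with the required sum exists. The remaining elements are appended arbitrarily.
\end{proof}

\subparagraph*{Layers and checkers.}
Let $\psi$ be a CNF formula with $s$ variables and clauses $C_1,\dots,C_m$. We use
\[
g=\Big\lceil\frac{s}{J\lfloor J/4\rfloor\lfloor\log J\rfloor}\Big\rceil
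\]
gadgets side by side. We distribute the variables among their carriers, with at most $\lfloor\log J\rfloor$ variables per carrier. A vertex of a carrier assigns truth values to these variables through the lowest binary digits of its value.

The graph $G$ consists of layers $S_1,T_1,S_2,T_2,\dots,S_m,T_m$. Each layer $S_u$ contains $g$ copies of the set vertices, and each layer $T_u$ contains $g$ copies of the sign vertices. Between any two consecutive layers, corresponding copies are joined as in the order gadget. Within each copy, we turn every group into a clique.

For each $u\in[m]$ and each carrier in $S_u$, we add a \emph{checker} vertex to $S_u$. It is adjacent to those vertices of its carrier whose truth values satisfy no literal of $C_u$. The checkers of $S_u$ form a clique. Let $\kappa$ be the total number of groups plus $m$.

Finally, let $G'$ consist of two disjoint copies of $G$ with all edges between them, and one further vertex that is adjacent to all others.

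\subsection{Proof of correctness}

\begin{lemma}\label{lem:correct}
The following are equivalent: $\psi$ is satisfiable; $G$ has an independent set of size $\kappa$; $G'$ has a connected odd cycle transversal of size at most $|V(G')|-2\kappa$.
\end{lemma}

\begin{proof}
The groups and the checker cliques partition $V(G)$ into $\kappa$ cliques. An independent set of size $\kappa$ has one vertex in each of them. By Lemma~\ref{lem:gadget}, its vertices in any two consecutive layers are induced by the same orders. So all layers $S_u$ encode the same assignment. The checker chosen in $S_u$ shows that this assignment satisfies $C_u$.

Conversely, encode a satisfying assignment by Lemma~\ref{lem:values}, and take the induced vertices in every layer. For each clause, add the checker of a carrier that holds a variable satisfying it. This gives an independent set of size $\kappa$.

An independent set of $G'$ lies in one copy of $G$ or consists of the universal vertex. So an induced bipartite subgraph of $G'$ with at least $2\kappa$ vertices yields an independent set of size $\kappa$ in $G$. Conversely, the two copies of such a set induce a bipartite subgraph of $G'$. The remaining vertices include the universal vertex, so they induce a connected graph.
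\end{proof}

\begin{lemma}\label{lem:width}
Let $r=4gJ^2+5$. Each of $G$ and $G'$ has a linear layout of width at most $r$ and an expression with at most $r2^J$ labels. The graphs, layouts and expressions can be computed in time $\ostar(2^{\Oh(J)})$.
\end{lemma}

\begin{proof}
Order $G$ layer by layer and group by group, with each checker directly after its carrier. Consider a prefix that ends in some layer. The crossing edges between this layer and the previous one form a matrix of rank at most $2gJ^2$, by Lemma~\ref{lem:gadget}. The same holds for the next layer. Within the layer, the crossing edges lie in the current group, between that group and its checker, or in the checker clique. Each of these three sets contributes rank at most one. So the width is at most $4gJ^2+3$.

For $G'$, list one copy, then the other, and then the universal vertex. This adds only all-one rows and columns to a cut matrix of $G$, so the rank grows by at most two.

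A layer has at most $gJ^22^J$ vertices. To obtain an expression, introduce the vertices in the above order. Each vertex of the current and the previous layer has its own label, and all older vertices share one label. For $G'$, one more label holds the finished first copy. This uses at most $2gJ^22^J+2\le r2^J$ labels.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:lower}]
We may assume that $s$ is large. For $J\le s^{1/3}$ we have $r=\Theta(s/\log J)$, and the size of the instances is polynomial in the size of $\psi$ and in $2^J$.

For (i), choose an odd $J\le s^{1/3}$ with $J=\Theta(s^{1/3})$. Then $r\log r=\Oh(s)$ and $2^{\Oh(J)}=2^{o(s)}$.

For (ii), choose an odd $J=\Theta(\log s)$ with $2^J\le s^{\delta/2}$. Then $r\log\log r=\Oh(s)$, and the expression of Lemma~\ref{lem:width} has at most $r2^J\le r^{1+\delta}$ labels.

In both cases, by Lemma~\ref{lem:correct}, an algorithm with the stated running time would decide $\psi$ in time $\ostar(2^{o(s)})$. By Lemma~\ref{lem:cnf}, this implies $\mathsf{FPT}=\mathsf{W[1]}$.
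\end{proof}

\section{Conclusion}\label{sec:conclusion}

For connected partition problems, not being given an expression costs at most a factor $\Oh(\log\log k)$ in the exponent. In terms of $\Q$-rank-width $r$ and clique-width $k$ together, the exponent $r\log\log k$ is optimal unless $\mathsf{FPT}=\mathsf{W[1]}$.

The main question left open is whether time $\ostar(2^{\Oh(k)})$ can be achieved from the graph alone. By Corollary~\ref{cor:badcut}, an algorithm that runs over the profiles of a layout would have to select its cuts by more than a bound of $\Oh(k)$ on their rank.

A second question concerns acyclicity, which Definition~\ref{def:problem} does not cover. \textsc{Feedback Vertex Set} is single-exponential when an expression is given~\cite{BK25}. Can it be solved in time $\ostar(2^{\Oh(k\log\log k)})$ without one?

\end{document}
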